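\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A Bertini theorem for random mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stratum of a random element of an arbitrary
non-elementary subgroup $H$ of the mapping class group of a closed
surface. For $k\ge 4$, its $k$-pronged singularities are in bijection
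with the classes of virtual sections of the Birman exact sequence over
$H$ whose bounded Euler class has norm $1/(2k)$. This gives a necessary
and sufficient condition for the principal stratum assumption of Gadre
and Maher: in particular it can fail for $H$ only if the Birman sequence
virtually splits over $H$. We also show that a random element has a
three-pronged singularity unless $H$ is virtually free or virtually a
closed surface group.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$, with fundamental
group $\pi$ and mapping class group $\Mod(S)$. A \emph{stratum} is the
set of holomorphic quadratic differentials whose zeros have prescribed
orders, and the \emph{principal} stratum is the one with $4g-4$ simple
zeros. The axis of a pseudo-Anosov element in Teichm\"uller space
determines a stratum, a zero of order $k-2$ being a $k$-pronged
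singularity of the invariant foliations. Random mapping classes are
pseudo-Anosov, by work of Maher \cite{Mah} and Rivin \cite{Riv}, and
Kapovich and Pfaff \cite[Question 1.5]{KP} asked which stratum they lie
in. Gadre and Maher \cite{GM1} proved that it is the principal one for
non-elementary walks of finite first moment, under the \emph{principal
stratum assumption} that the semigroup generated by the support already
contains a principal pseudo-Anosov. This leaves two questions. Which
subgroups satisfy the assumption, and what is the stratum for those that
do not?

We answer both in terms of the Birman exact sequence
\[ 1\to\pi\to\Gamma\to\Mod(S)\to 1, \]
where $\Gamma$ is the mapping class group of $S$ with a marked point. A
\emph{virtual section} over a subgroup $H<\Mod(S)$ is a subgroup
$G<\Gamma$ which maps isomorphically to a finite index subgroup of $H$.
Two virtual sections are \emph{equivalent} if they share a finite index
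subgroup after one is conjugated by an element of $\pi$. The group
$\Gamma$ acts on the circle $S^1=\partial\pi$. By Margulis \cite{Mar}
and Ghys \cite{Ghy}, an action on the circle with no invariant
probability measure is semiconjugate to a $k$-fold cover of a minimal
strongly proximal action, and we call $k$ its \emph{degree}. By Burger
\cite[Corollary 1.6]{Bur}, the degree is $k$ exactly when the real
bounded Euler class has norm $1/(2k)$. For $k\ge3$, let $b_k(H)$ be the
number of equivalence classes of virtual sections over $H$ of degree
$k$, and set
\[ m(H)=4g-4-\sum_{k\ge3}(k-2)\,b_k(H). \]

\begin{theorem}\label{main}
Let $H$ be a non-elementary subgroup of $\Mod(S)$. Then $m(H)\ge0$. Let
$\mu$ be any probability distribution whose support generates $H$ as a
semigroup. Along almost every sample path $(w_n)$, for all sufficiently
large $n$, the element $w_n$ is pseudo-Anosov and has exactly
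\begin{enumerate}
\item $b_k(H)$ singularities with $k$ prongs, for each $k\ge4$, and
\item $b_3(H)+m(H)$ singularities with three prongs.
\end{enumerate}
The Teichm\"uller geodesic joining the limit points of almost every
bi-infinite sample path lies in this same stratum.
\end{theorem}

No moment condition is imposed, and $H$ need not be finitely generated.

\begin{corollary}\label{split}
A non-elementary subgroup $H$ contains a principal pseudo-Anosov if and
only if no virtual section over $H$ has degree at least four. If $H$
contains no principal pseudo-Anosov, then the Birman sequence splits
over a subgroup of $H$ of index at most $2g-2$.
\end{corollary}

Bertini's theorem says that the general member of a linear system on a
complex curve has multiple zeros only at base points. Theorem \ref{main}
is an analogue for subgroups, with virtual sections as the base points
and $m(H)$ as the number of \emph{moving zeros}. A lattice Veech group
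has no moving zeros. Our second theorem says that, as an abstract group,
every subgroup without moving zeros is virtually Fuchsian.

\begin{theorem}\label{fuchsian}
Let $H$ be a non-elementary subgroup of $\Mod(S)$ with $m(H)=0$. Then
$H$ has a finite index subgroup which is either free or the fundamental
group of a closed surface.
\end{theorem}

This applies, for example, if all pseudo-Anosov elements of $H$ have
orientable foliations. McMullen \cite{McM} proved that the stretch
factor of a pseudo-Anosov with an odd-pronged singularity strictly
exceeds the supremum of the homological spectral radii of its lifts to
finite covers. So the two theorems have the following consequence.

\begin{corollary}
Let $H$ and $\mu$ be as in Theorem \ref{main}, with $H$ neither
virtually free nor virtually a closed surface group. Then almost surely,
for all large $n$, the element $w_n$ has a three-pronged singularity,
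and its stretch factor cannot be approximated using the homology of
finite covers.
\end{corollary}

The familiar subgroups with no principal elements come from Veech groups
and branched covers. In Section \ref{section:examples} we use Theorem
\ref{main} to produce, in every stratum, groups which have no moving
zeros and preserve no Teichm\"uller disc. There we also explain why the
word ``semigroup'' is needed in Theorem \ref{main}, and comment on
punctures. We do not know whether closed surface groups occur in Theorem
\ref{fuchsian}.

The principal stratum assumption also appears in Gadre and Maher's
recurrence theorem \cite{GM2}, and in work of Futer, Taylor and Worden
\cite{FTW} on random veering triangulations. Hamenst\"adt \cite{Ham}
studies random walks using a hyperbolic graph adapted to the principal
stratum, and Kapovich, Maher, Pfaff and Taylor \cite{KMPT} treat
$\mathrm{Out}(F_r)$. That $w_n$ is eventually pseudo-Anosov without a
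moment condition is due to Baik, Choi and Kim \cite{BCK}. For virtual
splittings of the Birman sequence, see Chen and Salter \cite{CS}.

The argument runs as follows. Call a pseudo-Anosov in $H$ generic if it
has as many singularities as possible. The openness argument of
\cite{GM1} adapts readily to show that random elements are generic, so
the problem is to identify the generic elements. Any two of their
laminations are joined by a quadratic differential with no vertical or
horizontal saddle connections, and this matches up their complementary
polygons in the universal cover. The main observation is that going
around a triple of laminations can move a triangle, but cannot move a
polygon with four or more sides. Each such polygon therefore gives a
virtual section, and we show that its number of sides is the degree.
When the triangles do not move either, every generic lamination has a
well-defined sign of slope in the flat metric determined by two others.
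We use this to show that $H$ is virtually a convergence group on a
circle.

\section{Teichm\"uller preliminaries}

Fix a hyperbolic metric on $S$. An \emph{ending lamination} is a minimal
filling geodesic lamination. We use the same letter for a lamination and
its lift to $\mathbb H^2$. The complementary regions of an ending
lamination $\xi$ in $\mathbb H^2$ are ideal polygons, and by a
\emph{polygon of $\xi$} we mean the vertex set in $S^1$ of one of them.
The \emph{gaps} of a finite subset of $S^1$ are its complementary open
arcs. We use the following standard facts, see \cite{CB}. Of two
distinct polygons of $\xi$, each lies in a single gap of the other. The
group $\pi$ acts freely on the polygons, with a finite number $n(\xi)$
of orbits, and the sum of $\#A-2$ over representatives $A$ of the orbits
is $4g-4$. Half-leaves of a minimal lamination are dense in it, so
leaves of distinct minimal laminations never share an endpoint.

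Two disjoint finite sets $A,B\subset S^1$ are \emph{interleaved} if
their points alternate around the circle. In that case $\#A=\#B$, and
\begin{equation}\label{count}
\text{an open arc containing $j$ points of $A$ contains at least $j-1$
points of $B$.}
\end{equation}

The curve complex $\cC(S)$ is Gromov hyperbolic, and its loxodromic
mapping classes are the pseudo-Anosovs \cite{MM}. Its boundary is the
space of ending laminations, and on the subset $\UE$ of uniquely ergodic
ones its topology agrees with that of projective measured laminations
\cite{Kla}. A pseudo-Anosov $h$ has attracting and repelling laminations
$h^+,h^-\in\UE$. Two pseudo-Anosovs which share one invariant lamination
share both, and otherwise they are called independent; see \cite{MP}. A
subgroup is non-elementary if it contains an independent pair.

Distinct $\xi,\eta\in\UE$, with transverse measures of unit length, are
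the vertical and horizontal laminations of a unique quadratic
differential $q(\xi,\eta)$, which depends continuously on the pair
\cite{GaM}. Let $z(\xi,\eta)$ be its number of distinct zeros. Under a
small perturbation, a zero of order $d$ is replaced by nearby zeros of
total order $d$. Hence for all $(\xi',\eta')$ near $(\xi,\eta)$,
\begin{equation}\label{semi}
z(\xi',\eta')\ge z(\xi,\eta),\ \text{with equality only if the two
differentials are in the same stratum.}
\end{equation}
The stratum of a pseudo-Anosov $h$ is that of $q(h^+,h^-)$, and
$n(h^+)=n(h^-)=z(h^+,h^-)$.

\begin{lemma}\label{matching}
For distinct $\xi,\eta\in\UE$ we have $n(\xi),n(\eta)\le z(\xi,\eta)$.
Suppose that both are equalities. Then $q(\xi,\eta)$ has no vertical or
horizontal saddle connections, and each polygon of $\xi$ is interleaved
with exactly one polygon of $\eta$. These interleaved pairs are the
endpoints of the vertical and of the horizontal prongs at the zeros in
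the universal cover.
\end{lemma}

\begin{proof}
Straightening the vertical foliation gives $\xi$, and the complementary
regions of $\xi$ correspond to the components of the graph formed by the
zeros and the vertical saddle connections \cite{Lev}. This gives the
inequality for $\xi$. Equality means that there are no such saddle
connections, and then the polygons of $\xi$ are the sets of endpoints of
the vertical prongs at the zeros. The same holds for $\eta$, and
vertical and horizontal prongs alternate. Finally, suppose that a
polygon $A$ is interleaved with distinct polygons $B,B'$ of $\eta$. By
\eqref{count}, the gap of $B$ containing $B'$ contains at least
$\#A-1\ge2$ points of $A$, a contradiction.
\end{proof}

We regard $\Gamma$ as the group of boundary values of all lifts to
$\mathbb H^2$ of orientation preserving homeomorphisms of $S$. The next
lemma is classical, and goes back to Nielsen.

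\begin{lemma}\label{lifts}
Let $\gamma\in\Gamma$ project to a pseudo-Anosov $h$. The periodic
points of $\gamma$ in $S^1$ form two non-empty finite interleaved sets,
an attracting set $A^+(\gamma)$ and a repelling set $A^-(\gamma)$.
\begin{enumerate}
\item If $\#A^+(\gamma)\ge3$, then $A^\pm(\gamma)$ is a polygon of $h^\pm$.
\item If $\gamma$ preserves a polygon of $h^+$, then this polygon is
$A^+(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 5.5]{CB}, each positive power of $\gamma$ has finitely
many fixed points, alternately attracting and repelling, and consecutive
attracting points are joined by leaves of $h^+$. Applied to $\gamma$ and
$\gamma^{-1}$, this gives (1).

Suppose that $\gamma$ has no periodic points, so that a monotone map
semiconjugates it to an irrational rotation. A leaf of $h^+$ or $h^-$
crosses none of its iterates, so its endpoints lie in one fibre of this
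map. The geodesic joining the ends of such a fibre then crosses neither
lamination, so it is a leaf or a diagonal for both. This is impossible,
as they have no common endpoints.

In (2), $\gamma$ also preserves the interleaved polygon of $h^-$, so it
has at least six periodic points and (1) applies. The given polygon
misses $A^-(\gamma)$, so it is contained in the polygon $A^+(\gamma)$,
and equals it.
\end{proof}

The only estimate we need for random walks is the following, which we
prove in Section \ref{section:walk}. We write $\nu$ and $\check\nu$ for
the hitting measures on $\partial\cC(S)$ of the walk and of the
reflected walk.

\begin{lemma}\label{walk}
Let $H$ and $\mu$ be as in Theorem \ref{main}. Let $f\in H$ be
pseudo-Anosov, and let $U^\pm$ be open neighbourhoods of $f^\pm$ in
$\partial\cC(S)$. Then $\nu(U^+)>0$ and $\check\nu(U^-)>0$. Almost
surely, for all large $n$, the element $w_n$ is conjugate in $H$ to a
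pseudo-Anosov $h$ with $h^\pm\in U^\pm$.
\end{lemma}

\section{Multiple zeros do not move}

Fix a non-elementary subgroup $H$, and let $\Gamma_H$ be its preimage in
$\Gamma$. Let $N$ be the largest number of singularities of a
pseudo-Anosov in $H$, and call those which attain it \emph{generic}. Let
$\Lambda_0$ be the set of invariant laminations of generic elements. It
is a countable $H$-invariant subset of the limit set
$\Lambda\subset\partial\cC(S)$, which is the closure of the set of fixed
points of all pseudo-Anosovs in $H$.

\begin{proposition}\label{generic}
For distinct $\xi,\eta\in\Lambda_0$, both equalities hold in Lemma
\ref{matching}. All generic elements lie in one stratum $\cQ_H$. For
$\mu$ as in Theorem \ref{main}, almost surely $w_n$ is generic for all
large $n$, and the geodesic joining the limit points of a bi-infinite
sample path lies in $\cQ_H$.
\end{proposition}

\begin{proof}
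If $f,h\in H$ are pseudo-Anosov and $f^+\ne h^-$, then $f^nh^n$ is
pseudo-Anosov for large $n$, and its pair of fixed points tends to
$(f^+,h^-)$. So pairs of fixed points are dense in
$\Lambda\times\Lambda$, and \eqref{semi} gives
\begin{equation}\label{atmost}
z(\xi,\eta)\le N\quad\text{for all distinct }\xi,\eta\in\Lambda\cap\UE .
\end{equation}
As $n(\xi)=N$ on $\Lambda_0$, the first claim follows. The resulting
$\pi$-equivariant matching of polygons gives the second.

Let $f$ be generic. By \eqref{semi} and \eqref{atmost}, there are
disjoint neighbourhoods $U^\pm$ of $f^\pm$ such that
$q(\xi,\eta)\in\cQ_H$ whenever $\xi\in U^+$ and $\eta\in U^-$ lie in
$\Lambda\cap\UE$. Lemma \ref{walk} now shows that $w_n$ is eventually
generic. The two limit points of a bi-infinite path are independent, and
are almost surely distinct points of $\Lambda\cap\UE$
\cite[Theorem 2.2.4]{KM}. The event that they determine a differential
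in $\cQ_H$ is shift invariant and has probability at least
$\nu(U^+)\check\nu(U^-)>0$. By ergodicity it has probability one.
\end{proof}

It remains to identify $\cQ_H$.

\begin{definition}
A \emph{base point} of $H$ is a function $P$ assigning to each
$\xi\in\Lambda_0$ a polygon $P(\xi)$ of $\xi$, such that $P(\xi)$ and
$P(\eta)$ are interleaved whenever $\xi\neq\eta$. The common cardinality
of these polygons is the \emph{valence} of $P$.
\end{definition}

The group $\Gamma_H$ acts on base points by
$(\gamma P)(\gamma\xi)=\gamma(P(\xi))$. By Lemma \ref{matching}, a base
point is determined by any one of its values. So for each
$\xi\in\Lambda_0$, evaluation at $\xi$ is a $\pi$-equivariant injection
from base points to polygons of $\xi$.

\begin{proposition}\label{bertini}
If $\xi\in\Lambda_0$ and $A$ is a polygon of $\xi$ with $k\ge4$
vertices, then $A=P(\xi)$ for a base point $P$.
\end{proposition}

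\begin{proof}
Set $P(\xi)=A$, and for $\eta\ne\xi$ let $P(\eta)$ be the polygon of
$\eta$ interleaved with $A$. Take distinct
$\eta,\zeta\in\Lambda_0\setminus\{\xi\}$. Let $B$ be the polygon of
$\zeta$ interleaved with $P(\eta)$, and let $A'$ be the polygon of $\xi$
interleaved with $B$. If $A'\ne A$, then one gap of $A$ contains all $k$
points of $A'$. By \eqref{count} this gap contains at least $k-1$ points
of $B$, and so at least $k-2\ge2$ points of $P(\eta)$. But it contains
exactly one point of $P(\eta)$. Hence $A'=A$, which means that
$B=P(\zeta)$. So $P(\zeta)$ is interleaved with $P(\eta)$, as required.
\end{proof}

Let $G_P$ be the stabilizer in $\Gamma_H$ of a base point $P$. It meets
$\pi$ trivially, since $\pi$ acts freely on polygons. Its image in $H$
is the stabilizer of $\pi P$ for the action of $H$ on the finite set of
$\pi$-orbits of base points of the same valence. So $G_P$ is a virtual
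section. If the valence is at least four, there are at most $2g-2$ such
orbits, and so the image has index at most $2g-2$.

\section{Counting prongs with circle actions}

We say that an action of a group $G$ on a circle $C$ is \emph{minimal
and strongly proximal} if every proper closed arc can be moved into
every non-empty open set. An orientation preserving action of $G$ on
$S^1$ has \emph{degree $d\ge1$} if there is an equivariant continuous
monotone map $\Theta\colon S^1\to C$ of degree $d$ to such an action.
Every action with no invariant probability measure has a degree: one
collapses the gaps of the minimal set, and then divides by the
centralizer, which is finite cyclic. See \cite{Mar,Ghy} and
\cite[Theorem 3.5]{Bur}.

Given $\Theta$, identify $C$ with $\mathbb R/\mathbb Z$, and define the
\emph{length} $|J|$ of an arc $J\subset S^1$ to be the increase along
$J$ of a lift of $\Theta$ to $\mathbb R$. The whole circle has length
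$d$, and a closed arc $J$ has $|J|<1$ if and only if $\Theta(J)\ne C$.

\begin{lemma}\label{length}
Let $G<\Gamma$ have a degree, with $\Theta$ as above.
\begin{enumerate}
\item If $\gamma\in G$ projects to a pseudo-Anosov, then each gap of
$A^+(\gamma)$, and each gap of $A^-(\gamma)$, has length at most one.
\item Let $A,E\subset S^1$ be finite sets such that, for all
$\gamma\in G$, the closure of each gap of $\gamma A$ meets $E$. Then
each gap of $A$ has length at least one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a compact arc in a gap of $A^+(\gamma)$. The diameter of
$\gamma^{-n}J$ tends to zero, so $\Theta(\gamma^{-n}J)\ne C$ for large
$n$. By equivariance $\Theta(J)\ne C$, so $|J|<1$. Exhausting the gap by
such arcs, and doing the same for $\gamma^{-1}$, gives (1).

If the closure $J$ of a gap of $A$ has $|J|<1$, then some $\gamma\in G$
moves $\Theta(J)$ into $C\setminus\Theta(E)$. Then $\gamma J$ misses
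$E$. This proves (2).
\end{proof}

\begin{proposition}\label{degree}
Let $P$ be a base point of valence $k$, and let $G$ have finite index in
$G_P$. Then $G$ has degree $k$. Moreover, for any choice of $\Theta$,
every gap of every $P(\xi)$ has length one.
\end{proposition}

\begin{proof}
Each $\xi\in\Lambda_0$ is the attracting lamination of a generic element
in the image of $G$. Its lift $\gamma\in G$ preserves $P(\xi)$, so
$P(\xi)=A^+(\gamma)$ by Lemma \ref{lifts}. An invariant probability
measure for $\gamma$ is supported on its periodic points, which are
endpoints of leaves of its two laminations. Since there are independent
generic elements, $G$ has no invariant probability measure, and so it
has a degree. The gaps of $P(\xi)$ have length at most one by Lemma
\ref{length}(1). Each $G$-translate of $P(\xi)$ is equal to $P(\xi)$ or
interleaved with it, so they have length at least one by Lemma
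\ref{length}(2) with $A=E=P(\xi)$. The total length is therefore $k$.
\end{proof}

\begin{proposition}\label{converse}
A virtual section $G$ over $H$ of degree $d\ge3$ fixes a base point.
\end{proposition}

\begin{proof}
Call a polygon \emph{large} if all of its gaps have length at most one.
A lamination has at most one large polygon, because if $A\ne A'$ are two
of its polygons, then one gap of $A$ and one gap of $A'$ cover $S^1$.
For $\xi\in\Lambda_0$, choose $\gamma_\xi\in G$ projecting to a
pseudo-Anosov with attracting lamination $\xi$. By Lemma
\ref{length}(1), the set $A^+(\gamma_\xi)$ has at least $d\ge3$ points,
and by Lemma \ref{lifts} it is a large polygon of $\xi$. So
$P(\xi)=A^+(\gamma_\xi)$ is independent of the choice of $\gamma_\xi$.
Conjugating $\gamma_\xi$ shows that $P(\gamma\xi)=\gamma P(\xi)$ for
$\gamma\in G$.

We must show that $P(\xi)$ and $P(\eta)$ are interleaved for
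$\xi\ne\eta$. Suppose not. Then the polygon of $\eta$ interleaved with
$P(\xi)$ lies in a gap $J$ of $P(\eta)$. By \eqref{count}, all but at
most one of the points of $P(\xi)$ lie in $J$. Let $y$ be the initial
endpoint of $J$, and let $u$ and $v$ be the first and last points of
$P(\xi)$ in $J$. The positive arc from $v$ to $u$ consists of at most
two closed gaps of $P(\xi)$, so it has length at most two. It contains
$S^1\setminus J$, which has length at least $d-1\ge2$, and it also
contains the arc from $y$ to $u$. The latter therefore has length zero.

Thus $y$ and $u$ lie in one component $I$ of a fibre of $\Theta$. A
positive power of $\gamma_\xi$ fixes $u$, and a positive power of
$\gamma_\eta$ fixes $y$. Both preserve the closed arc $I$, so both fix
its endpoints. By Lemma \ref{lifts}(1), the two pseudo-Anosovs share an
invariant lamination, and hence share both. So $\eta$ is the repelling
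lamination of $\gamma_\xi$. But then $A^-(\gamma_\xi)$ is a large
polygon of $\eta$, so it is $P(\eta)$, and it is interleaved with
$P(\xi)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{split}]
By Lemma \ref{lifts}(2), a virtual section fixes at most one base point.
So equivalent virtual sections which fix base points fix base points in
the same $\pi$-orbit. Conversely, virtual sections which fix base points
in the $\pi$-orbit of $P$ are equivalent to $G_P$. With Propositions
\ref{degree} and \ref{converse}, this shows that for $k\ge3$ the map
$P\mapsto G_P$ induces a bijection from $\pi$-orbits of base points of
valence $k$ to classes of virtual sections of degree $k$.

Fix $\xi\in\Lambda_0$. Exactly $b_k(H)$ orbits of $k$-gons of $\xi$ are
values of base points. By Proposition \ref{bertini} the remaining orbits
consist of triangles, and the number of these orbits is
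$4g-4-\sum(k-2)b_k(H)=m(H)$. Thus $m(H)\ge0$, and $\cQ_H$ is the stratum
described in the theorem, which now follows from Proposition
\ref{generic}.

A principal pseudo-Anosov has the largest possible number of
singularities. So $H$ contains one if and only if $\cQ_H$ is principal,
that is, $b_k(H)=0$ for all $k\ge4$. Otherwise there is a base point $P$
of valence at least four, and $G_P$ gives the required splitting.
\end{proof}

\section{Subgroups with no moving zeros}

We now prove Theorem \ref{fuchsian}. The last step is the convergence
group theorem, which Baik \cite{Bai} also used to recognize Fuchsian
groups from transverse laminations. In his setting each lamination is
invariant under the group, whereas here they are permuted.

Assume that $m(H)=0$. By the count above, every polygon of every
lamination in $\Lambda_0$ is a value of a base point. Fix distinct
$\alpha,\beta\in\Lambda_0$, and give the universal cover of $S$ the flat
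metric of $q(\alpha,\beta)$. This is a proper $\mathrm{CAT}(0)$ space,
quasi-isometric to $\mathbb H^2$. By Lemma \ref{matching}, its zeros
correspond to the base points. At the zero corresponding to a base point
$P$ of valence $k$, the $2k$ vertical and horizontal prongs are geodesic
rays, with endpoints $P(\alpha)\cup P(\beta)$. They cut the space into
$2k$ convex \emph{quadrants}. A geodesic ray from the zero stays in the
quadrant in which it starts. The \emph{sign} of a quadrant is the sign
of the slopes of the directions pointing into it from the zero, and
these signs alternate.

Call a pair of distinct points of $S^1$ \emph{transverse} if neither is
an endpoint of a leaf of $\alpha$ or $\beta$. A flat geodesic joining a
transverse pair is a concatenation of straight pieces meeting at zeros.
No piece is vertical or horizontal: an infinite one would contradict
transversality, and a finite one would be a saddle connection. We say
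that a geodesic \emph{has sign $\e$} if the slopes of all its pieces
have sign $\e$.

\begin{lemma}\label{limit}
Suppose that pairs $\ell_n$ converge to a transverse pair $\ell$, and
that each $\ell_n$ is joined by a flat geodesic of sign $\e$. Then every
flat geodesic joining $\ell$ has sign $\e$.
\end{lemma}

\begin{proof}
A subsequence of the geodesics converges on compact sets to a geodesic
joining $\ell$. Away from the zeros the directions converge, and the
limit has no vertical or horizontal piece, so it has sign $\e$. Any
other geodesic joining $\ell$ bounds a flat strip with this one, and so
is parallel to it.
\end{proof}

\begin{proposition}\label{slope}
For each $\zeta\in\Lambda_0\setminus\{\alpha,\beta\}$ there is a sign
$\e(\zeta)$ such that
\begin{enumerate}
\item for every base point $P$, the points of $P(\zeta)$ lie in the
ideal boundaries of the quadrants of sign $\e(\zeta)$ at the
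corresponding zero, and
\item every flat geodesic joining the endpoints of a leaf of $\zeta$ has
sign $\e(\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $o$ be the zero corresponding to $P$. Since $P(\zeta)$ is
interleaved with both $P(\alpha)$ and $P(\beta)$, any two adjacent
quadrants at $o$ together contain exactly one of its points at infinity.
So $P(\zeta)$ occupies exactly the quadrants of one sign, say $\e_P$.

Let $L$ be a flat geodesic joining the endpoints of a leaf of $\zeta$,
and suppose that $L$ passes through $o$. Both endpoints lie in the
closure of one gap of $P(\zeta)$, and this gap contains only two points
of $P(\alpha)\cup P(\beta)$. So on one side of $L$ there are at most two
prongs at $o$. The angle on that side is at least $\pi$, and $L$ does
not follow a prong, so there are exactly two. Hence the two pieces of
$L$ at $o$ lie in quadrants of the same sign. As every zero corresponds
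to a base point, all pieces of $L$ have the same sign.

Now let $L$ join two consecutive points of $P(\zeta)$. We claim that its
sign is $\e_P$. Its ends lie in the two neighbours of a quadrant $Q$ at
$o$ of sign $-\e_P$. If $L$ passes through $o$ the claim is immediate,
so suppose it does not. The first and third of three consecutive prongs
form a geodesic line through $o$, so by convexity $L$ cannot meet both.
Therefore $L$ passes through $Q$, and meets its two sides at points $u$
and $v$. The triangle $o,u,v$ has a right angle at $o$, so by the
$\mathrm{CAT}(0)$ inequality its angle at $u$ is at most $\pi/2$. Thus
the piece of $L$ entering $Q$ at $u$ has sign opposite to that of $Q$,
which proves the claim.

By minimality, every leaf of $\zeta$ is a limit of $\pi$-translates of
this side of $P(\zeta)$. Deck transformations preserve slopes, so Lemma
\ref{limit} gives (2) with the sign $\e_P$. In particular $\e_P$ does
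not depend on $P$, which gives (1).
\end{proof}

We also need a general property of divergent sequences of mapping
classes, in the spirit of \cite{MP}.

\begin{lemma}\label{common}
Let $(h_n)$ be a sequence of distinct mapping classes. After passing to
a subsequence, there is a minimal lamination $\lambda$ such that, for
all $\zeta\in\Lambda_0$ with at most one exception, each leaf of
$\lambda$ is a limit of leaves of $h_n\zeta$.
\end{lemma}

\begin{proof}
Give each $\zeta\in\Lambda_0$ a transverse measure. Let $c_0$ be the
formal sum of a finite filling collection of simple closed curves $c_j$.
The intersection numbers $L_n=i(c_0,h_nc_0)$ tend to infinity. For each
measured lamination $y$, compactness of the space of projective measured
laminations gives a constant $K_y$ with $i(y,c)\le K_y\,i(c_0,c)$ for
all simple closed curves $c$. Hence
$i(h_n^{\pm1}y,c_0)\le K_yL_n$, and the sequences $h_n^{\pm1}y/L_n$ are
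bounded. Pass to a diagonal subsequence along which
\[ h_n^{-1}c/L_n\to y_c\quad\text{and}\quad h_n\zeta/L_n\to x_\zeta \]
for every simple closed curve $c$ and every $\zeta\in\Lambda_0$. Then
\[ i(y_c,y_{c'})=0,\qquad i(x_\zeta,x_{\zeta'})=0,\qquad
   i(x_\zeta,c)=i(\zeta,y_c),\qquad \sum_j i(y_{c_j},c_0)=1. \]
By the first equation, at most one ending lamination is the support of
some $y_c$, and we discard it. For the remaining $\zeta$, we have
$i(x_\zeta,c)=0$ if and only if $y_c=0$. So the $x_\zeta$ are non-zero,
they do not cross each other, and they cross exactly the same curves.

Suppose that some $x_\zeta$ has a minimal component $\lambda$ which is
not a closed curve. A non-peripheral curve in the subsurface filled by
$\lambda$ crosses $x_\zeta$, so it crosses every $x_{\zeta'}$. As
$x_{\zeta'}$ does not cross $\lambda$, it must contain $\lambda$.
Otherwise all the $x_\zeta$ are multicurves. They cross the same curves,
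so they have the same components, and we let $\lambda$ be one of these.
In either case $\lambda$ lies in the support of each
$x_\zeta=\lim h_n\zeta/L_n$, which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fuchsian}]
Choose a base point $P$ and a torsion-free finite index subgroup $G$ of
$G_P$, and let $\Theta\colon S^1\to C$ be as in Proposition
\ref{degree}. The gaps of $P(\zeta)$ have length one, so $\Theta$ sends
$P(\zeta)$ to a single point $\theta(\zeta)$. The map
$\theta\colon\Lambda_0\to C$ is equivariant, and so it has dense image.
If $\theta(\alpha)\ne\theta(\beta)$, then $\Theta$ maps the closed gaps
of $P(\alpha)\cup P(\beta)$ alternately onto the two arcs of $C$ between
these points. So by Proposition \ref{slope}(1), the sign $\e(\zeta)$
defined by $\alpha$ and $\beta$ is positive when $\theta(\zeta)$ lies in
one component of $C\setminus\{\theta(\alpha),\theta(\beta)\}$, and
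negative when it lies in the other.

Let $(\gamma_n)$ be distinct elements of $G$, with images $h_n\in H$.
Pass to a subsequence as in Lemma \ref{common}, along which also
$\gamma_n\theta(\zeta)=\theta(h_n\zeta)$ converges for each
$\zeta\in\Lambda_0$. Suppose that two non-exceptional laminations
$\zeta$ and $\zeta'$ give different limits. Choose
$\alpha,\beta\in\Lambda_0$, both different from $\lambda$, such that
$\theta(\alpha)$ and $\theta(\beta)$ separate these limits. For large
$n$, the signs $\e(h_n\zeta)$ and $\e(h_n\zeta')$ are constant and
opposite. The endpoints of a leaf of $\lambda$ form a transverse pair.
By Proposition \ref{slope}(2) and Lemma \ref{limit}, a flat geodesic
joining them has both signs, which is absurd.

So $\gamma_n$ converges pointwise to a constant $a$ on a dense set
$D\subset C$. Pick $a'\ne a$, and pass to a subsequence with
$\gamma_n^{-1}a'\to b$. A compact subset of $C\setminus\{b\}$ lies in a
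closed arc $J$ which misses $b$ and has endpoints in $D$. For large $n$
the arc $\gamma_nJ$ misses $a'$, and its endpoints tend to $a$. Hence
$\gamma_n\to a$ locally uniformly on $C\setminus\{b\}$.

This says that $G$ acts on $C$ as a discrete convergence group. In
particular the kernel of the action is finite, and so trivial. Every
discrete convergence group of orientation preserving homeomorphisms of
the circle is conjugate to a Fuchsian group \cite{Tuk,Gab,CJ}. As $G$ is
torsion-free, it is the fundamental group of a hyperbolic surface, and
it is free unless that surface is closed.
\end{proof}

\section{Examples}\label{section:examples}

\begin{proposition}
Every non-empty stratum $\cQ$ equals $\cQ_H$ for some free group $H$ of
rank two which has $m(H)=0$ and preserves no Teichm\"uller disc.
\end{proposition}

\begin{proof}
We work with marked differentials. Choose $q\in\cQ$ with no saddle
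connection whose direction is a multiple of $\pi/4$. At a $k$-pronged
zero in the universal cover, the rays in these directions have $4k$
distinct endpoints. They are the vertical and horizontal prongs of $q$
and of $iq$. As they meet no further zeros, their endpoints move only
slightly when $q$ and $iq$ are perturbed within $\cQ$. Axes of
pseudo-Anosovs are dense in $\cQ$ \cite{Vee}, and the differentials
generating one Teichm\"uller disc are nowhere dense. So we may choose
pseudo-Anosovs $f_1$ and $f_2$ in $\cQ$, with axes passing very near $q$
and $iq$ respectively, and lying in different discs. For large $n$, the
group $H=\langle f_1^n,f_2^n\rangle$ is free of rank two, by ping-pong
on projective measured laminations. An invariant disc would contain both
axes, so there is none.

Take one zero $o$ of $q$ from each $\pi$-orbit, and say that $o$ has $k$
prongs. For suitably divisible $n$, there is a lift $\gamma_j$ of
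$f_j^n$ which fixes the zero near $o$ and all its prongs. The group
$G_o=\langle\gamma_1,\gamma_2\rangle$ is a section over $H$. The four
$k$-point sets $A^\pm(\gamma_j)$ are pairwise interleaved, so $G_o$ has
no invariant probability measure. Let $E$ be their union, and thicken
the points of $E$ to disjoint closed arcs, giving four sets $U_j^\pm$.
For large $n$, the element $\gamma_j^{\pm1}$ maps each component of
$S^1\setminus U_j^\mp$ into the arc of $U_j^\pm$ which it contains.

Let $A=A^+(\gamma_1)$. By induction on reduced words not ending in
$\gamma_1^{\pm1}$, every $G_o$-translate of $A$ has exactly one point in
each arc of one of the four sets $U_j^\pm$. So all of its gaps meet $E$.
By Lemma \ref{length}, the gaps of $A$ have length one, and $G_o$ has
degree $k$. The sections $G_o$ are pairwise inequivalent, since the
polygons $A$ lie in different $\pi$-orbits. They contribute $4g-4$ to
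$\sum(k-2)b_k(H)$, so Theorem \ref{main} gives $m(H)=0$ and
$\cQ_H=\cQ$.
\end{proof}

\begin{remark}
In Theorem \ref{main} it is not enough that the support generate $H$ as
a group. The $2g+1$ Humphries curves form two multicurves, whose union
fills $S$ and has two complementary regions. Let $\mu$ be uniform on the
positive twists about the curves of one and the negative twists about
those of the other. These generate $\Mod(S)$ as a group. By Penner's
construction \cite{Pen}, however, $w_n$ is eventually a pseudo-Anosov
with at most two singularities.
\end{remark}

\begin{remark}
If $S$ has punctures, take a characteristic finite cover ramified to a
large order $M$ over each puncture, and fill in its punctures. A finite
index subgroup of $H$ lifts isomorphically to the resulting closed
surface. A $k$-pronged puncture lifts to $Mk$-pronged singularities, and
other singularities keep their type, so the generic singularities of $H$
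can be read off upstairs. In particular, the conclusion of Theorem
\ref{fuchsian} holds whenever no pseudo-Anosov in the non-elementary
group $H$ has an unpunctured three-pronged singularity.
\end{remark}

\section{Fixed points of random mapping classes}\label{section:walk}

We now prove Lemma \ref{walk}. Fix $x\in\cC(S)$, and write
$(\cdot,\cdot)$ for the Gromov product at $x$ on
$\cC(S)\cup\partial\cC(S)$. Choose $\delta$ so that
$(a,c)\ge\min\{(a,b),(b,c)\}-\delta$ always holds. Write
$w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$. By
Maher and Tiozzo \cite[Theorem 1.1]{MT}, $w_nx$ converges almost surely
to a boundary point $w_\infty$, whose law $\nu$ is stationary and has no
atoms. We use the following estimate of Gou\"ezel, which needs no moment
condition.

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{Gou}}]\label{gouezel}
There is $\kappa>0$ such that
$\PP\big((w_nx,w_\infty)\le\kappa n\big)\le e^{-\kappa n}$ for all $n$.
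\end{theorem}

We choose $\kappa$ to work for the reflected walk as well.

\begin{proof}[Proof of Lemma \ref{walk}]
Each $f^j$ lies in the semigroup generated by the support, so by
stationarity $\nu$ dominates a positive multiple of $f^j_*\nu$. Since
$\nu(\{f^-\})=0$, every neighbourhood of $f^+$ has positive measure for
some $f^j_*\nu$, and hence for $\nu$. The same holds for $f^-$ and
$\check\nu$.

For large $R$, every mapping class $h$ satisfying
\begin{equation}\label{good}
(hx,f^+)\ge R\quad\text{and}\quad(h^{-1}x,f^-)\ge R
\end{equation}
is pseudo-Anosov with $h^\pm\in U^\pm$. Indeed, \eqref{good} forces
$(hx,h^{-1}x)\le(f^+,f^-)+2\delta$, while $d(x,hx)\ge R$. So the orbit
$(h^jx)$ is a quasigeodesic, and the products $(h^\pm,h^{\pm1}x)$ are at
least $R$ minus a constant depending only on $f$, $x$ and $\delta$. Fix
such an $R$.

By the first paragraph and Theorem \ref{gouezel}, there is $p>0$ such
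that for all large $r$ and all $n\ge r$,
\begin{equation}\label{two}
\PP\big((w_rx,f^+)\ge R+\delta\big)\ge p,\qquad
\PP\big((w_rx,w_nx)<R+\delta\big)\le2e^{-\kappa r},
\end{equation}
and likewise for the reflected walk and $f^-$. Set
$r=\lfloor\sqrt n\rfloor$. For $j=r,3r,5r,\dots$ with $j+r\le n$, put
\[ h_j=s_{j+1}\cdots s_ns_1\cdots s_j,\qquad
   u_j=s_{j+1}\cdots s_{j+r},\qquad
   v_j=s_j^{-1}\cdots s_{j-r+1}^{-1}. \]
Each $h_j$ is conjugate to $w_n$ in $H$. It is a product of $n$
independent steps beginning with $u_j$, and $h_j^{-1}$ is a product of
$n$ independent reflected steps beginning with $v_j$.

The events that $(u_jx,f^+)$ and $(v_jx,f^-)$ are both at least
$R+\delta$ are independent as $j$ varies. Each has probability at least
$p^2$, and there are at least $\lfloor r/2\rfloor$ of them. By
\eqref{two}, outside an event of probability at most $4ne^{-\kappa r}$,
the products $(u_jx,h_jx)$ and $(v_jx,h_j^{-1}x)$ are at least
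$R+\delta$ for every $j$. So the probability that no $h_j$ satisfies
\eqref{good} is at most
\[ (1-p^2)^{\lfloor r/2\rfloor}+4ne^{-\kappa r}. \]
This is summable in $n$, and the Borel--Cantelli lemma completes the
proof.
\end{proof}

\end{document}
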